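\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jobs}{\mathcal{J}}
\newcommand{\machines}{\mathcal{M}}

\title{Unrelated Machine Scheduling of Jobs with Release Dates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study total weighted completion time on unrelated machines when jobs have release dates. In 2016, Im and Li broke the barrier of $2$ in two of the three standard models. They obtained a ratio of $1.8786$ without preemption, and a ratio of $1.99971$ with preemption but without migration. When jobs may also migrate, the best known guarantee has remained the $2+\eps$ of Queyranne and Sviridenko from 2002.

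We break the barrier in the remaining model with a $1.94$-approximation algorithm. We also improve the other two ratios, from $1.99971$ to $1.54$ and from $1.8786$ to $1.85$. All three algorithms round a Configuration-LP. Our analysis resembles that of Kalaitzis, Svensson and Tarnawski: on a single machine, we pass to the worst output that is consistent with the LP solution, and simplify it until its cost can be computed. Without preemption, this determines the best ratio of the random-offset algorithm to within $0.001$.
\end{abstract}

\section{Introduction}

An instance of our problem consists of a set $\machines$ of machines and a set $\jobs$ of $n$ jobs. Job $j$ has a weight $w_j\ge0$. On machine $i$ it has a size $p_{ij}\in\mathbb{Z}_{\ge1}\cup\{\infty\}$ and a release date $r_{ij}\in\mathbb{Z}_{\ge0}$, before which it cannot run there. The goal is to minimize $\sum_j w_jC_j$, where $C_j$ is the time at which job $j$ completes. There are three standard models.
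\begin{itemize}
\item[(N)] \emph{No preemption}, written $R|r_{ij}|\sum w_jC_j$. Each job runs on one machine without interruption.
\item[(P)] \emph{Preemption without migration.} A job may be interrupted, but it stays on one machine.
\item[(M)] \emph{Preemption with migration}, written $R|r_{ij},pmtn|\sum w_jC_j$. A job may use several machines, one at a time. Running for $\ell$ time units on machine $i$ completes an $\ell/p_{ij}$ fraction of job $j$.
\end{itemize}

Without release dates, the non-preemptive problem has seen steady progress. Bansal, Srinivasan and Svensson~\cite{BSS} first went below $3/2$. Later work includes the ratios $1.45$ of Im and Li~\cite{IL23}, $1.36+\eps$ of Li~\cite{Li}, and $1.3168+\eps$ of Tong and Xu~\cite{TX}. With migration and no release dates, Sitters~\cite{Sit} obtained $1.698$.

Much less is known with release dates. For (N), Hall et al.~\cite{HSSW} gave a $16/3$-approximation, which was improved to $2+\eps$ by Schulz and Skutella~\cite{SS} and to $2$ by Skutella~\cite{Sku}. Whether $2$ can be beaten was part of Open Problem~8 of Schuurman and Woeginger~\cite{SW99}. Im and Li~\cite{IL16} answered this with a ratio of $1.8786$ (quoted as $1.869$ in~\cite{IL23}). In the same paper they obtained $1.99971$ for (P). For (M), Skutella~\cite{Sku} gave a $3$-approximation, and Queyranne and Sviridenko~\cite{QS} gave a $(2+\eps)$-approximation. To our knowledge, these bounds have not been improved since. This leaves two questions. Can one beat $2$ when jobs migrate? And when they do not, can preemption be used to get well below $2$?

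\subsection{Our results}

We answer both questions affirmatively, and we also improve the ratio for (N).

\begin{theorem}\label{thm:main}
There are randomized polynomial-time algorithms for total weighted completion time on unrelated machines with release dates, whose expected approximation ratios are at most
\[
1.85\ \text{ in model (N)},\qquad 1.54\ \text{ in model (P)},\qquad 1.94\ \text{ in model (M)}.
\]
\end{theorem}

The guarantees hold for every job separately, relative to its completion time in a Configuration-LP (Theorem~\ref{thm:tech}). We do not determine the exact approximability in any of the three models.

Our analysis resembles the method that Kalaitzis, Svensson and Tarnawski~\cite{KST} developed for uniform Smith ratios without release dates. They fix one machine and compare the input distribution given by the LP with the worst output distribution that the rounding could produce. They then simplify this pair, in part by replacing solid jobs with \emph{liquid}, until only a few parameters remain.

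We argue from the viewpoint of one waiting job. Its delay consists of work and idle time, and the two must be bounded together, since a job that adds work also removes idle time. In models (N) and (P), the worst input has a single type of solid job, and we choose the algorithm's random offsets to suit this case. In model (M), we turn the competing jobs into liquid and show that the worst input is a full machine.

The rounding in~\cite{KST} is the bucket matching of Shmoys and Tardos~\cite{ST}. We round jobs independently instead, because conditioning on one job must not distort the others. Buckets sorted by size reappear in model (M), where we form them inside the configuration of a job.

Our ingredients have the following origins. Job configurations, independent non-uniform offsets, and the split into work and idle time come from Im and Li~\cite{IL16}. Our algorithm for (N) is theirs with a different offset distribution; what is new there is the tight analysis. Sending a job to a machine with probability equal to the fraction processed there is due to Schulz and Skutella~\cite{SS}. The slow-motion algorithm for (M) is that of~\cite{QS}. Combining two algorithms whose bad cases differ follows Sitters~\cite{Sit}.

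\subsection{Lower Bounds and Hardness}

All three problems are APX-hard, even without release dates: see~\cite{HSW} for (N) and (P), and~\cite{Sit} for (M). In model (P), rounding the jobs independently cannot give a ratio below $3/2$, as $n$ unit jobs spread evenly over $n$ machines show~\cite{BSS}. Our ratio is within $3\%$ of this limit.

In model (N), our analysis gives $1.849$ against the LP. No other choice of offsets does noticeably better.

\begin{theorem}\label{thm:lower}
Run Algorithm~1 in model (N) with offsets drawn from any continuous distribution on $[0,\infty)$. Then there are an instance and an optimal LP solution for which the expected cost exceeds $1.848$ times the optimum.
\end{theorem}

\subsection{Outline}

Section~\ref{sec:lp} introduces the Configuration-LP, and Section~\ref{sec:alg} describes how we round it. Section~\ref{sec:analysis} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

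\section{The Configuration-LP}\label{sec:lp}

A \emph{configuration} of job $j$ is a complete plan for processing it. Formally, it is a piecewise-constant function $a:\machines\times[0,\infty)\to[0,1]$ of bounded support, where $a(i,t)$ is the share of machine $i$ that the job uses at time $t$. We require that $a(i,t)=0$ if $t<r_{ij}$ or $p_{ij}=\infty$, and that
\[
\sum_i a(i,t)\le1\quad\text{for all }t,\qquad \sum_i\int_0^\infty\frac{a(i,t)}{p_{ij}}\,dt=1 .
\]
Let $C(a)$ be the time at which the support of $a$ ends. In model (M), all configurations are allowed. In model (P), a configuration must use a single machine. In model (N), it must be the indicator of an interval $[s,s+p_{ij})$ on a single machine $i$.

The Configuration-LP chooses a distribution over the allowed configurations of each job:
\begin{align}
\min\quad&\sum_j w_j\sum_a y_{ja}\,C(a)\notag\\
\text{s.t.}\quad&\sum_a y_{ja}=1&&\forall j\in\jobs,\notag\\
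&\sum_{j,a}y_{ja}\,a(i,t)\le1&&\forall i\in\machines,\ t\ge0,\label{eq:cap}\\
&y\ge0.\notag
\end{align}
The following discretization is standard.

\begin{lemma}\label{lem:lp}
In each model and for each fixed $\eps\in(0,1]$, one can compute in polynomial time a feasible solution $y$ whose cost is at most $1+\eps$ times that of an optimal schedule.
\end{lemma}

\begin{proof}
Let $H$ be the largest release date plus the sum, over all jobs, of the largest finite size of the job. We may assume that an optimal schedule ends by time $H$.

For (P) and (M), cut $[0,H]$ at all release dates and all powers of $1+\eps$. Averaging an optimal schedule over each of the resulting intervals gives configurations that satisfy~\eqref{eq:cap}. Since $C_j\ge1$, each of them ends by a breakpoint $e\le(1+\eps)C_j$. Now fix a job, a breakpoint $e$ and, in model (P), a machine. The configurations that are constant on the intervals and end by $e$ form a polytope with polynomially many explicit constraints. We represent them by one variable $y$ of cost $w_je$, together with variables for the scaled rates $y\,a(i,t)$. This gives an LP of polynomial size.

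For (N), let $\eta=\eps/(2n)$, and allow only the start times $0$ and $(1+\eta)^k\le 2H$ with $k\ge0$. Take an optimal schedule with integral start times. On each machine, go through the jobs in order, and move each to the first allowed time that is no earlier than its old start and the new completion of its predecessor. By induction, the completion time of the $k$-th job grows by a factor of at most $(1+\eta)^k\le1+\eps$. There are polynomially many configurations, and it suffices to impose~\eqref{eq:cap} at the allowed start times.
\end{proof}

\section{The Rounding Algorithm}\label{sec:alg}

Each job draws a machine, a \emph{key} that sets its priority, and an \emph{activation time} before which it is not run. We first describe the distributions involved.

\paragraph{Offsets.} Let $c_N=1.849$ and $c_P=1.536$. For $u\in[0,1]$, define
\[
g_N(u)=\int_0^u\frac{dv}{c_N-e^{-v}}=\frac1{c_N}\ln\frac{c_Ne^u-1}{c_N-1},
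\qquad
g_P(u)=\max\Big\{u,\ \frac{u}{c_P-e^{-u}}\Big\}.
\]
Both functions are continuous and strictly increasing. For $g_P$, this follows from $(1+u)e^{-u}\le1<c_P$. Both vanish at $0$, and we have $g_N(1)<0.85$ and $g_P(1)=1$. The \emph{offset} of a job is $\theta=g_N(U)$ or $\theta=g_P(U)$, where $U$ is uniform on $[0,1]$. We write $F_N$ and $F_P$ for the two distribution functions of $\theta$.

\paragraph{Buckets.} In model (M), a configuration $a$ of job $j$ defines a probability measure $\mu_a$ on pairs $(i,t)$, with density $a(i,t)/p_{ij}$. It records where and when each part of the job is done. Order the pairs by non-increasing $p_{ij}$, breaking ties by machine and then by time. Cut this order into six \emph{buckets} of measure $1/6$ each, and discard the first bucket, which holds the slowest parts. Let $\mu'_a$ be the restriction of $\mu_a$ to the other five buckets. With $\omega=6/5$, the measure $\nu_a=\omega\mu'_a$ is again a probability measure.

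\begin{framed}
\noindent\textbf{Algorithm 1: Randomized rounding.}
\begin{enumerate}
\item Every job $j$ draws a configuration $a$ with probability $y_{ja}$. All random choices of different jobs are independent.
\item Job $j$ then receives a machine $i$, a key $\tau_j$ and an activation time.
\begin{itemize}
\item[(N)] Let $a$ be the interval $[s,s+p_{ij})$ on machine $i$. Draw $\theta$ from $F_N$. Both the key and the activation time are $s+\theta p_{ij}$.
\item[(P)] Let $i$ be the machine of $a$. Draw $\theta$ from $F_P$. The key is the first time $\tau$ with $\int_0^\tau a(i,t)\,dt=\theta p_{ij}$. The activation time is $r_{ij}$.
\item[(M)] Draw $(i,t)$ from $\nu_a$. The key is $t+p_{ij}$. The activation time is $r_{ij}$.
\end{itemize}
\item Job $j$ is processed entirely on machine $i$. At every moment, each machine runs the job with the smallest key among its activated, unfinished jobs. Ties are broken by index.
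\end{enumerate}
\end{framed}

In all three models, the activation time of a job lies between its release date and its key. In model (N), no job is ever interrupted, because a job that is activated later has a larger key.

In models (N) and (P), we output the schedule of Algorithm~1. In model (M), we run Algorithm~1 with probability $0.18$. With probability $0.82$, we run the following algorithm of~\cite{QS}.\footnote{We use real random numbers for convenience. Starting each job as early as the order of the keys permits can only help, so only this order is needed. Polynomially many random bits reproduce it except with exponentially small probability. Likewise, $\lambda$ can be rounded up to a multiple of $\eps/H$. These errors, and that of Lemma~\ref{lem:lp}, are absorbed by the slack between Theorems~\ref{thm:tech} and~\ref{thm:main}.}

\begin{framed}
\noindent\textbf{Algorithm 2: Slow motion.} Draw $\lambda\in(0,1]$ with density $2\lambda$. At time $t$, give job $j$ the share $\sum_a y_{ja}\,a(i,\lambda t)$ of machine $i$, until the job is complete.
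\end{framed}

These shares respect the release dates, because $\lambda t\le t$. They sum to at most $1$ for every job and for every machine. Cut time wherever a share changes or a job completes. On each resulting interval, the shares form a convex combination of matchings, by the Birkhoff--von Neumann theorem. Running these matchings one after another gives a valid schedule in model (M), and no job completes later (cf.~\cite{LL}).

\section{Analysis}\label{sec:analysis}

Together with Lemma~\ref{lem:lp} and linearity of expectation, the following theorem implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:tech}
For every feasible solution $y$ and every job $j$, the output schedule satisfies
\[
\E[C_j]\le c\sum_a y_{ja}\,C(a),
\]
where $c=1.849$ in model (N), $c=1.536$ in model (P), and $c=1.938$ in model (M).
\end{theorem}

Until Section~\ref{sec:buckets}, we consider Algorithm~1. We fix a job $j$ and condition on its own random choices. Let $i$ be its machine and $\tau$ its key, and write $p_k=p_{ik}$. Let $S$ be the random set of jobs on machine $i$ whose key is at most $\tau$; it contains $j$.

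We first bound $C_j$ over all outputs in terms of two statistics of the input. We then find, in each model, the input for which this bound is worst.

\subsection{The Worst-Case Output}

To credit a job for the idle time that it removes, we imagine its work spread over the time after its activation.

\begin{definition}
A \emph{shadow} of a job $k\in S$ is a function $b_k:[0,\infty)\to[0,1]$ that vanishes before the activation time of $k$ and satisfies $\int b_k\le p_k$. It may depend on $\tau$ and on the random choices of $k$, but on nothing else. For $k\notin S$, we set $b_k=0$.
\end{definition}

Given a choice of shadows, the two statistics are the expected competing work and its expected shadow:
\[
W=\sum_{k\ne j}p_k\Pr[k\in S],\qquad h(t)=\sum_{k\ne j}\E[b_k(t)].
\]

\begin{lemma}\label{lem:output}
For every choice of shadows,
\[
\E[C_j]\le p_j+W+\int_0^\tau\big(1-b_j(t)\big)\,e^{-h(t)}\,dt .
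\]
\end{lemma}

\begin{proof}
Fix an outcome. The jobs of $S$ have priority over all other jobs on machine $i$. So the machine runs a job of $S$ whenever one of them is activated and unfinished.

Let $[t_0,C_j)$ be the longest interval ending at $C_j$ in which the machine continuously runs jobs of $S$. Since $j$ is activated by time $\tau$, we have $t_0\le\tau$. Let $S_0\subseteq S$ consist of the jobs activated strictly before $t_0$. By the choice of $t_0$, all of them have finished by $t_0$. Hence
\[
C_j\le t_0+\sum_{k\in S\setminus S_0}p_k .
\]
Only the shadows of jobs in $S_0$ can be nonzero before $t_0$, so $\sum_{k\in S_0}p_k\ge\int_0^{t_0}\sum_k b_k(t)\,dt$. Therefore
\[
C_j\le\sum_{k\in S}p_k+\int_0^{t_0}\Big(1-\sum_k b_k(t)\Big)dt
\le\sum_{k\in S}p_k+\int_0^{\tau}\prod_k\big(1-b_k(t)\big)\,dt .
\]
Now take expectations. The jobs other than $j$ are independent, and $\prod_{k\ne j}(1-\E[b_k(t)])\le e^{-h(t)}$.
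\end{proof}

The term $e^{-h}$ corresponds to Poisson arrivals, that is, to many competing jobs that are each unlikely to appear. The next fact, which is Jensen's inequality, lets us charge their configurations one at a time.

\begin{fact}\label{fact:jensen}
If $\lambda_\ell\ge0$ and $\sum_\ell\lambda_\ell\le1$, then
$\exp\big(-\sum_\ell\lambda_\ell u_\ell\big)\le1-\sum_\ell\lambda_\ell(1-e^{-u_\ell})$ for all real $u_\ell$.
\end{fact}

In Sections~\ref{sec:N} and~\ref{sec:P}, the index $\ell$ ranges over the pairs $(k,a)$ in which $k\ne j$ and $a$ is a configuration of $k$ on machine $i$. For such a pair we write $y_\ell=y_{ka}$, $p_\ell=p_k$ and $a_\ell(t)=a(i,t)$. We also let
\[
\varphi_\ell=\frac1{p_\ell}\int_0^\tau a_\ell(t)\,dt
\]
be the fraction that the configuration has processed by time $\tau$. In both models, a job that draws this configuration belongs to $S$ with probability $F(\varphi_\ell)$, where $F$ is the distribution function of the offset. Thus
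\begin{equation}\label{eq:W}
W=\sum_\ell y_\ell\,p_\ell\,F(\varphi_\ell).
\end{equation}

\subsection{The Final Form without Preemption}\label{sec:N}

Let $c=c_N$ and $F=F_N$. The worst input will consist of solid jobs of one size, all starting at time $0$. Our offsets make all sufficiently large sizes equally harmful. Indeed, on $[0,g_N(1)]$ the function $F$ is the inverse of $g_N$, so $F'=c-e^{-F}$. Beyond this interval, $F=1$. Hence
\begin{equation}\label{eq:ode}
F(\varphi)+\int_0^\varphi e^{-F(x)}\,dx\le c\,\varphi\qquad\text{for all }\varphi\in[0,1],
\end{equation}
with equality when $\varphi\le g_N(1)$.

\begin{lemma}\label{lem:N}
In model (N), $\E[C_j]\le p_j+c\,\tau$.
\end{lemma}

\begin{proof}
For $k\in S\setminus\{j\}$, let $b_k$ be the indicator of $[\tau_k,\tau_k+p_k)$, and let $b_j=0$. Let $s_\ell$ be the start time of configuration $\ell$.

Suppose that $t<\tau$ and $t\in[s_\ell,s_\ell+p_\ell)$. A job that draws configuration $\ell$ has key at most $t$ with probability $F((t-s_\ell)/p_\ell)$. In that event it belongs to $S$ and its shadow covers $t$. So
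\[
h(t)\ge\sum_\ell y_\ell\,a_\ell(t)\,F\Big(\frac{t-s_\ell}{p_\ell}\Big).
\]
By~\eqref{eq:cap}, we may apply Fact~\ref{fact:jensen} with $\lambda_\ell=y_\ell a_\ell(t)$. Integrating over $t$ gives
\[
\int_0^\tau e^{-h(t)}dt\le\tau-\sum_\ell y_\ell\,p_\ell\int_0^{\varphi_\ell}\big(1-e^{-F(x)}\big)dx .
\]
Adding~\eqref{eq:W} and using~\eqref{eq:ode}, we get
\[
W+\int_0^\tau e^{-h(t)}dt\le\tau+(c-1)\sum_\ell y_\ell\,p_\ell\,\varphi_\ell\le c\,\tau .
\]
The last step holds because $\sum_\ell y_\ell p_\ell\varphi_\ell=\int_0^\tau\sum_\ell y_\ell a_\ell(t)\,dt\le\tau$. Now apply Lemma~\ref{lem:output}.
\end{proof}

It remains to compute the mean offset. For $z>1$, expanding a geometric series gives
\begin{equation}\label{eq:Phi}
\Phi(z):=\int_0^1\frac{(1-v)e^{-v}}{z-e^{-v}}\,dv=\sum_{k\ge1}\frac{k-1+e^{-k}}{k^2\,z^k}.
\end{equation}

\begin{fact}\label{fact:Phi}
We have $0.348<\Phi(1.849)<0.349$.
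\end{fact}

\begin{proof}
To five decimal places, the first ten terms of the series are
\[
0.19896,\ 0.08302,\ 0.03603,\ 0.01614,\ 0.00742,\ 0.00348,\ 0.00166,\ 0.00080,\ 0.00039,\ 0.00019 .
\]
Their sum lies between $0.34803$ and $0.34815$. The remaining terms are positive, and they sum to at most $\frac1{11}\sum_{k\ge11}1.849^{-k}<0.0003$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech} in model (N)]
We have $\E[\theta]=\int_0^1g_N(u)\,du=\int_0^1\frac{1-v}{c-e^{-v}}\,dv$. So $c\,\E[\theta]=\frac12+\Phi(c)<c-1$, by Fact~\ref{fact:Phi}. Condition only on the configuration $a=[s,s+p_j)$ of job $j$. Lemma~\ref{lem:N} gives
\[
\E[C_j\mid a]\le p_j+c\,(s+\E[\theta]\,p_j)\le c\,(s+p_j)=c\,C(a).\qedhere
\]
\end{proof}

\subsection{The Final Form with Preemption}\label{sec:P}

Let $c=c_P$ and $F=F_P$. A job may now run before its key. As a result, it pays for no idle time while its own configuration is running. If $u=F(\varphi)$, then $\varphi=g_P(u)$, so the definition of $g_P$ gives
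\begin{equation}\label{eq:two}
\frac{F(\varphi)}{\varphi}\le1\qquad\text{and}\qquad\frac{F(\varphi)}{\varphi}+e^{-F(\varphi)}\le c\qquad\text{for all }\varphi\in(0,1].
\end{equation}
The first inequality will pay for the time in which the configuration of $j$ runs, and the second for the time in which it waits.

\begin{lemma}\label{lem:P}
In model (P), if $j$ drew configuration $a$ and offset $\theta$, then
\[
\E[C_j]\le(1+\theta)\,p_j+c\,\big(C(a)-p_j\big).
\]
\end{lemma}

\begin{proof}
As the shadow of each job in $S$, including $j$, take the configuration that it drew. Indices with $\varphi_\ell=0$ contribute nothing before time $\tau$, so we omit them. Put $\lambda_\ell(t)=y_\ell a_\ell(t)$. For $t<\tau$ we have $h(t)=\sum_\ell\lambda_\ell(t)F(\varphi_\ell)$. By~\eqref{eq:W},
\[
W=\int_0^\tau\rho(t)\,dt,\qquad\text{where }\ \rho(t)=\sum_\ell\lambda_\ell(t)\,\frac{F(\varphi_\ell)}{\varphi_\ell}.
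\]
By~\eqref{eq:cap} and~\eqref{eq:two}, we have $\rho(t)\le1$. Using Fact~\ref{fact:jensen} as well,
\[
\rho(t)+e^{-h(t)}\le1+\sum_\ell\lambda_\ell(t)\Big(\frac{F(\varphi_\ell)}{\varphi_\ell}+e^{-F(\varphi_\ell)}-1\Big)\le c .
\]
Take the convex combination of these two bounds with weights $b_j(t)$ and $1-b_j(t)$:
\[
\rho(t)+\big(1-b_j(t)\big)e^{-h(t)}\le b_j(t)+c\,\big(1-b_j(t)\big).
\]
By the definition of the key, $\int_0^\tau b_j=\theta p_j$. Moreover, $\int_0^\tau(1-b_j)\le\int_0^{C(a)}(1-b_j)=C(a)-p_j$. The claim follows from Lemma~\ref{lem:output}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech} in model (P)]
By Lemma~\ref{lem:P}, it suffices to show that $\E[\theta]\le0.536$. Write $g_P(u)=u+u\,m(u)$, where
\[
m(u)=\max\Big\{0,\ \frac1{c-e^{-u}}-1\Big\}.
\]
The function $m$ is convex, since $1/(c-e^{-u})=\sum_{k\ge0}c^{-k-1}e^{-ku}$. It satisfies $m(0)<0.866$, $m(0.2)<0.395$ and $m(0.4)<0.156$, and it vanishes for $u\ge0.625$. Bounding $m$ by its chords on the three resulting intervals gives
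\[
\E[\theta]=\frac12+\int_0^1u\,m(u)\,du\le0.5+0.0111+0.0158+0.0084<0.536.\qedhere
\]
\end{proof}

\subsection{Liquification}

We turn to model (M). Here the LP may process only a small part of a job on machine $i$, while Algorithm~1 places the whole job there. The configuration is then of no use as a shadow. Instead, we turn each competing job into liquid and spread it evenly up to time $\tau$. The key $t+p_{ij}$ is chosen so that this is possible. Let
\[
\kappa=\omega+\frac1{1+\omega}=\frac{91}{55}.
\]

\begin{lemma}\label{lem:M}
In model (M), Algorithm~1 satisfies $\E[C_j]\le p_j+\kappa\,\tau$.
\end{lemma}

\begin{proof}
Let $b_j=0$. If another job $k\in S$ drew the pair $(i,t)$, then $t\ge r_{ik}$ and $t+p_k\le\tau$. So we may let $b_k$ equal $p_k/(\tau-t)$ on $[t,\tau)$, and $0$ elsewhere.

Let $f_k(t)$ be the probability density with which job $k$ draws $(i,t)$. Since $\nu_a\le\omega\mu_a$, we have $p_kf_k(t)\le\omega\sum_ay_{ka}\,a(i,t)$. Define
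\[
\rho(t)=\sum_{k\ne j\,:\,t+p_k\le\tau}p_kf_k(t).
\]
Then $0\le\rho(t)\le\omega$ by~\eqref{eq:cap}. For $u<\tau$,
\[
W=\int_0^\tau\rho(t)\,dt\qquad\text{and}\qquad h(u)=\int_0^u\frac{\rho(t)}{\tau-t}\,dt .
\]

We show that the worst case is a full machine, $\rho\equiv\omega$. Let $h^*(u)=\int_0^u\frac{\omega}{\tau-t}\,dt$. As $0\le h\le h^*$, we have $e^{-h}-e^{-h^*}\le h^*-h$. Exchanging the order of integration,
\[
\int_0^\tau\big(h^*(u)-h(u)\big)\,du=\int_0^\tau\big(\omega-\rho(t)\big)\,dt=\omega\tau-W .
\]
Since $e^{-h^*(u)}=(1-u/\tau)^\omega$, it follows that
\[
W+\int_0^\tau e^{-h(u)}du\le\omega\tau+\int_0^\tau(1-u/\tau)^\omega\,du=\kappa\,\tau .
\]
Now apply Lemma~\ref{lem:output}.
\end{proof}

\subsection{The Bucket Structure}\label{sec:buckets}

Lemma~\ref{lem:M} beats the factor $2$ when the size drawn by a job is small compared with its completion time. We now show that slow motion gains in the remaining case. If large sizes survive the removal of the first bucket, then at least a sixth of the job is processed slowly. The average part of the job is then done well before $C(a)$.

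Fix a configuration $a$ of job $j$, and write $C=C(a)$. For a pair $(i,t)$, write $p=p_{ij}$. For $v\ge0$, let
\[
z(v)=\mu_a(p>v)\qquad\text{and}\qquad q(v)=\mu'_a(p>v).
\]
Since the first bucket holds the largest sizes,
\begin{equation}\label{eq:bucket}
q(v)=\max\{0,\ z(v)-1/6\}.
\end{equation}

\begin{lemma}\label{lem:early}
Every measure $\sigma\le\mu_a$ satisfies $\displaystyle\int(C-t)\,d\sigma\ge\frac12\int_0^\infty\sigma(p>v)^2\,dv$.
\end{lemma}

\begin{proof}
The job uses a total share of at most $1$ at any time. So for $t\le C$,
\[
C-t\ge\int_t^C\sum_{i'}a(i',t')\,dt'=\int_{t'>t}p'\,d\mu_a(i',t')\ge\int_{t'>t}p'\,d\sigma(i',t'),
\]
where $p'=p_{i'j}$. Integrate this inequality against $\sigma$. The event $t=t'$ has measure zero, so symmetry gives
\[
\int(C-t)\,d\sigma\ge\frac12\iint\min\{p,p'\}\,d\sigma\,d\sigma=\frac12\int_0^\infty\sigma(p>v)^2\,dv.\qedhere
\]
\end{proof}

The guarantee for slow motion is known~\cite{QS}; we include its short proof.

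\begin{lemma}\label{lem:slow}
Algorithm~2 satisfies $\E[C_j]\le\sum_ay_{ja}\cdot2\int t\,d\mu_a$.
\end{lemma}

\begin{proof}
Let $T(\lambda)$ be the $\lambda$-quantile of $t$ under the probability measure $\sum_ay_{ja}\mu_a$. Stretching time by $1/\lambda$ multiplies every processed amount by $1/\lambda$. So job $j$ completes by time $T(\lambda)/\lambda$. Hence $\E[C_j]\le2\int_0^1T(\lambda)\,d\lambda$, which is twice the mean of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech} in model (M)]
We bound the contribution of each configuration $a$. By Lemma~\ref{lem:M} with $\tau=t+p$, its contribution in Algorithm~1 is at most
\[
B_1=\int\big(\kappa\,t+(1+\kappa)\,p\big)\,d\nu_a .
\]
Recall that $\nu_a=\omega\mu'_a$ is a probability measure, and note that $\int p\,d\mu'_a=\int_0^\infty q(v)\,dv$. Lemma~\ref{lem:early} with $\sigma=\mu'_a$ gives
\[
B_1\le\kappa\,C-\frac{\kappa\omega}2\int_0^\infty q^2\,dv+(1+\kappa)\,\omega\int_0^\infty q\,dv .
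\]
By Lemma~\ref{lem:slow}, and Lemma~\ref{lem:early} with $\sigma=\mu_a$, its contribution in Algorithm~2 is at most
\[
B_2=2\int t\,d\mu_a\le2\,C-\int_0^\infty z^2\,dv .
\]
We have $\kappa\omega/2=273/275$ and $(1+\kappa)\omega=876/275$. Therefore
\[
0.18\,B_1+0.82\,B_2\le(0.18\,\kappa+1.64)\,C-\int_0^\infty\Big(0.82\,z^2+0.18\cdot\frac{273}{275}\,q^2-0.18\cdot\frac{876}{275}\,q\Big)dv .
\]
We claim that the integrand is nonnegative. This is clear where $q=0$. Elsewhere $z=q+1/6$ by~\eqref{eq:bucket}, and the integrand is at least
\[
0.998\,q^2-0.3001\,q+0.0227 .
\]
This polynomial is positive, since $0.3001^2<0.0901<4\cdot0.998\cdot0.0227$. Finally, $0.18\,\kappa+1.64<1.938$. Averaging over $a$ with the weights $y_{ja}$ completes the proof.
\end{proof}

\section{Lower Bound for Random Offsets}\label{sec:lower}

As in~\cite{KST}, the final form of the analysis is itself an instance. We use it to prove Theorem~\ref{thm:lower}.

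\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $F$ be the distribution function of the offset, and let $c=1.848$. Take $N$ identical machines and $N-1$ long jobs of size $1$, released at time $0$. Add one short job of size $\delta$, released at time $x\in(0,1]$. We choose $x$ and $\delta$ rational, so that scaling makes all data integral.

Let the LP put every job on every machine with value $1/N$, starting at its release date. This solution is feasible. Every job completes as early as it possibly can, so the solution is optimal. Its cost equals that of the schedule that gives each job its own machine. We will let $N\to\infty$, and we distinguish two cases.

\medskip\noindent\emph{Case 1: $F(x)+\int_0^xe^{-F}>c\,x$ for some $x\in(0,1]$.} By continuity, we may take $x$ rational. Give positive weight only to the short job, and consider its machine. Let $\tau_{\min}$ be the smallest key of a long job there, or $\infty$ if there is none. Let $K$ be the number of long jobs there whose key is below $x$. The short job completes no earlier than $\min\{x,\tau_{\min}\}+K$. The expectation of this quantity is
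\[
\int_0^x\Big(1-\frac{F(t)}N\Big)^{N-1}dt+\frac{N-1}N\,F(x)\ \longrightarrow\ \int_0^xe^{-F(t)}dt+F(x)>c\,x .
\]
The optimum is $x+\delta$. So the ratio exceeds $c$ when $N$ is large and $\delta$ is small.

\medskip\noindent\emph{Case 2: $F(x)+\int_0^xe^{-F}\le c\,x$ for all $x\in(0,1]$.} Define $g$ like $g_N$, with $c$ in place of $c_N$, and note that $g(1)<1$. Let $G$ be the inverse of $g$. On $[0,g(1)]$ we have $G(x)+\int_0^xe^{-G}=c\,x$, and hence
\[
F(x)-G(x)\le\int_0^x\big(e^{-G}-e^{-F}\big)\le\int_0^x\max\{0,F-G\}.
\]
By Gr\"onwall's inequality, $F\le G$ on this interval.

Give positive weight only to one long job, so that the optimum is $1$. On its machine, no long job starts before the smallest key of a long job. This key exceeds $t$ with probability $(1-F(t))(1-F(t)/N)^{N-2}$. Our job also waits for $(N-2)/(2N)$ long jobs in expectation. So, as $N\to\infty$, its expected completion time is in the limit at least
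\[
\frac32+\int_0^{g(1)}(1-F)\,e^{-F}\,dt\ \ge\ \frac32+\int_0^{g(1)}(1-G)\,e^{-G}\,dt\ =\ \frac32+\Phi(c).
\]
Here we used that $(1-v)e^{-v}$ decreases on $[0,1]$, and then substituted $v=G(t)$ and applied~\eqref{eq:Phi}. The function $\Phi$ is decreasing, so Fact~\ref{fact:Phi} gives $\frac32+\Phi(c)>1.848$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS} N.~Bansal, A.~Srinivasan and O.~Svensson. Lift-and-round to improve weighted completion time on unrelated machines. In \emph{STOC}, 2016.

\bibitem{HSSW} L.~A. Hall, A.~S. Schulz, D.~B. Shmoys and J.~Wein. Scheduling to minimize average completion time: off-line and on-line approximation algorithms. \emph{Mathematics of Operations Research}, 22(3), 1997.

\bibitem{HSW} H.~Hoogeveen, P.~Schuurman and G.~J. Woeginger. Non-approximability results for scheduling problems with minsum criteria. \emph{INFORMS Journal on Computing}, 13(2), 2001.

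\bibitem{IL16} S.~Im and S.~Li. Better unrelated machine scheduling for weighted completion time via random offsets from non-uniform distributions. In \emph{FOCS}, 2016.

\bibitem{IL23} S.~Im and S.~Li. Improved approximations for unrelated machine scheduling. In \emph{SODA}, 2023. arXiv:2211.10398.

\bibitem{KST} C.~Kalaitzis, O.~Svensson and J.~Tarnawski. Unrelated machine scheduling of jobs with uniform Smith ratios. In \emph{SODA}, 2017.

\bibitem{LL} E.~L. Lawler and J.~Labetoulle. On preemptive scheduling of unrelated parallel processors by linear programming. \emph{Journal of the ACM}, 25(4), 1978.

\bibitem{Li} S.~Li. Approximating unrelated machine weighted completion time using iterative rounding and computer assisted proofs. In \emph{SODA}, 2025.

\bibitem{QS} M.~Queyranne and M.~Sviridenko. A $(2+\eps)$-approximation algorithm for the generalized preemptive open shop problem with minsum objective. \emph{Journal of Algorithms}, 45(2), 2002.

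\bibitem{SS} A.~S. Schulz and M.~Skutella. Scheduling unrelated machines by randomized rounding. \emph{SIAM Journal on Discrete Mathematics}, 15(4), 2002.

\bibitem{SW99} P.~Schuurman and G.~J. Woeginger. Polynomial time approximation algorithms for machine scheduling: ten open problems. \emph{Journal of Scheduling}, 2(5), 1999.

\bibitem{ST} D.~B. Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Mathematical Programming}, 62, 1993.

\bibitem{Sit} R.~Sitters. Approximability of average completion time scheduling on unrelated machines. \emph{Mathematical Programming}, 161, 2017.

\bibitem{Sku} M.~Skutella. Convex quadratic and semidefinite programming relaxations in scheduling. \emph{Journal of the ACM}, 48(2), 2001.

\bibitem{TX} W.~Tong and Y.~Xu. Cross-shift analysis for unrelated-machine weighted completion time: a $(1.3168+\eps)$-approximation. arXiv:2608.15496, 2026.

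\end{thebibliography}

\end{document}
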